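# Learning the Expected Core of Convex Stochastic Cooperative Games without Strict Convexity

Claude

*Autonomous unpublished manuscript*

## Abstract

The expected core of a stochastic cooperative game consists of the allocations that no coalition can improve upon in expectation. We study how many noisy coalition queries are needed to find one. Tran et al. (2024) showed that this is impossible in general when the core has empty interior. They gave a polynomial bound under strict convexity, which requires every two players to be complements in every coalition. We remove this requirement and determine the optimal rate up to logarithmic factors. Let $\lambda$ be the least gain from merging a coalition with its complement, per member of the smaller side. A convex game has $\lambda>0$ exactly when its core is full dimensional. Our algorithm, `Transfer-and-Average`, finds an exact core allocation of any such game with $\tilde O(\lambda^{-2})$ queries, without knowing $\lambda$. We prove a minimax lower bound of $\Omega(\lambda^{-2})$. The analysis uses a new sandwich theorem: up to a factor $O(\log^3 n)$, a graph cut function fits between any submodular slack function and any absolute value of an additive function below it.

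## 1 Introduction

When agents earn a reward together, a basic requirement on its division is that no group would do better by leaving. The divisions with this property form the core. In data valuation, feature attribution and multi-agent learning, the worth of a coalition is unknown and each evaluation is noisy. A stable allocation then has to be learned, and its exponentially many constraints cannot all be sampled.

Tran et al. [1] posed this problem under bandit feedback for convex games. They showed that lower-dimensional cores cannot be learned in general. For $\varsigma$-strictly convex games with $n$ players, their `Common-Points-Picking` algorithm uses $\tilde O(n^{15}\varsigma^{-4})$ queries. They asked for a lower bound, and whether adaptive sampling helps.

These results leave out many convex games. Strict convexity fails as soon as two players do not interact in some coalition. For example, it fails for graph games on incomplete graphs, and for the game in which $n\ge3$ players earn a reward only if all take part. Such games can have large cores. They also bring a new difficulty: the Shapley value can be exponentially close to the boundary of the core, so the learner has to search for a point worth estimating.

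This paper makes three contributions. **(1)** We give an adaptive algorithm that learns a core allocation of *every* convex game with a full-dimensional core. It uses $\tilde O(\lambda^{-2})$ queries and $O(n)$ arithmetic operations per query. **(2)** We prove a lower bound that matches up to logarithmic factors. Together these give the minimax rates $\tilde\Theta(\lambda^{-2})$ in the expansion $\lambda$, $\tilde\Theta(n/\rho^2)$ in the inradius $\rho$ of the core, and $\tilde\Theta(n^2/w^2)$ in the smallest gain $w$ from a merger. **(3)** We prove the sandwich theorem for submodular functions. It allows polylogarithmically many random tests to certify that an allocation tolerates estimation noise.

## 2 Related Work

**Stochastic Cooperative Games.** Classical work assumes known reward distributions [2, 3]. Pantazis et al. [4] study the expected core when samples of all coalitions are available. The closest work to ours is [1], whose model we use.

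**Learning the Core.** For general games, sampling gives allocations that satisfy most constraints under a given distribution [5, 6, 7]. We require all constraints to hold exactly. Testing an allocation of a convex game is a submodular minimisation problem, for which Ito [8] achieves error $O(n^{3/2}/\sqrt T)$ with $T$ noisy queries. This suggests a cutting-plane approach, but that guarantee already needs order $n^3/\lambda^2$ queries for one test at accuracy $\lambda$.

**Learning the Shapley Value.** One sampled coalition can update the estimates of all players at once [9, 10, 11]. We apply this idea to random-order values [12], through a variant of Owen's integral formula [13]. Example 1 shows why estimating the Shapley value itself is not enough.

**Flows and Cuts.** The idea of certifying connectivity with a few flows comes from the cut-matching game [14], extended to a class of submodular hypergraphs in [15]. In our setting there is no graph to inspect. The softmax potential and the rescaling of residuals follow Sherman [16], and our analysis uses Räcke's decomposition [17]. Approximating a whole submodular function by a cut function loses a polynomial factor [18]. The sandwich theorem avoids this loss because its graph has to dominate only one additive function.

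## 3 Problem Description

### 3.1 Preliminaries

**Notations.** Let $N=[n]$ with $n\ge2$. A coalition is *proper* if it is neither $\varnothing$ nor $N$. Write $x(S)=\sum_{i\in S}x_i$, and call $x$ *zero-sum* if $x(N)=0$. Let $\Pi$ be the orthogonal projection onto the zero-sum vectors, and put
$$\nu(S)=\|\Pi\mathbf 1_S\|_2=\sqrt{|S|(n-|S|)/n}.$$
Graphs have vertex set $N$ and nonnegative weights on undirected edges. We write $G(S)$ for the weight of the cut $S$ in $G$.

A centred random vector $V$ is *$\sigma$-subgaussian* if $\mathbb Ee^{\langle v,V\rangle}\le e^{\sigma^2\|v\|_2^2/2}$ for all $v$. The symbol $\odot$ denotes the coordinatewise product, and $C$ denotes absolute constants that may change between occurrences.

**Stochastic Cooperative Games.** Each coalition $S$ has a reward distribution on $[0,1]$ with mean $\mu(S)$, and $\mu(\varnothing)=0$. The game is *convex* if $\mu$ is supermodular. Its expected core is
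$$\text{E-Core}=\{x\in\mathbb R^n: x(N)=\mu(N),\ x(S)\ge\mu(S)\ \text{for all }S\}.$$
The *slack* of $x$ at $S$ is $x(S)-\mu(S)$. The *marginal vector* of an arrival order pays each player the increase in $\mu$ caused by their arrival. In a convex game, every marginal vector lies in the core [19].

**Definition 1 (Expansion).** The *merger gain* of $S$ and the *expansion* of the game are
$$\kappa(S)=\mu(N)-\mu(S)-\mu(N\setminus S),\qquad \lambda=\min_{S\text{ proper}}\frac{\kappa(S)}{\min\{|S|,n-|S|\}}.$$

Over the core of a convex game, the slack at $S$ ranges over exactly $[0,\kappa(S)]$. The endpoints are attained by letting $S$ arrive first or last. Hence the core has full dimension $n-1$ if and only if $\lambda>0$. Since $\kappa\le1$, we always have $\lambda\le1/\lfloor n/2\rfloor$.

### 3.2 Problem Setting

The learner knows $\mu(N)$, a confidence level $\delta\in(0,1/2)$, and that the game is convex. In each round it queries one coalition and observes a fresh sample of its reward. It must stop and return a point of E-Core with probability at least $1-\delta$. It is not given $\lambda$.

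## 4 Learning the Expected Core

### 4.1 Geometric Intuition

The next example shows why the learner has to search.

**Example 1.** Split $N$ into halves $P$ and $Q$ of size $k$, and let
$$\mu(S)=\tfrac1k\max\{0,\ |S\cap P|+\mathbf 1[Q\subseteq S]-1\}.$$
This is a nondecreasing convex function of a monotone supermodular function, so the game is convex. We can also write $k\mu(S)=|S\cap P|-\mathbf 1[S\cap P\ne\varnothing,\ Q\not\subseteq S]$. Every proper $S$ separates some member of $P$ from some member of $Q$. Thus $\kappa(S)\ge1/k$ and $\lambda\ge1/k^2$.

However, a marginal vector has zero slack at $P$ unless all of $Q$ arrives before all of $P$. The Shapley value therefore has slack only $\frac1k\binom{2k}{k}^{-1}$ at $P$. Moreover, for almost all splits, any polynomial number of orders fixed in advance give vertices on a single facet. The simplex used in [1] is then degenerate.

Our algorithm looks for room inside the core. It draws a random zero-sum vector, viewed as a transfer of payoff among the players, and tries to write it as a sum of small transfers. Each small transfer comes with a core allocation whose slack covers it. If the attempt succeeds, the average of these allocations has room for a multiple of the whole random transfer. We show that after polylogarithmically many independent successes, the overall average also has room for *fresh* random noise. A noisy estimate of that average is then stable.

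### 4.2 `Transfer-and-Average` Algorithm

Given priorities $z\in\mathbb R^n$, let players arrive in decreasing order of $z_i+\xi_i$, where the $\xi_i$ are independent standard logistic variables. Let $y(z)\in\text{E-Core}$ be the expected marginal vector. When the range of $z$ is small, a single query is informative about all coordinates of $y(z)$.

To keep the range small, we wrap a direction $\theta$ around a circle at a random frequency. For $\epsilon=(\epsilon_0,\dots,\epsilon_3)\in\{0,1\}^4$, let $\psi_\epsilon$ be the continuous $1$-periodic function that equals
$$\epsilon_0\text{ on }[0,\tfrac3{12}],\qquad \epsilon_1\text{ on }[\tfrac4{12},\tfrac5{12}],\qquad \epsilon_2\text{ on }[\tfrac6{12},\tfrac9{12}],\qquad \epsilon_3\text{ on }[\tfrac{10}{12},\tfrac{11}{12}],$$
and is linear in between. Its slopes lie in $\{0,\pm12\}$.

> **Algorithm 1: `Probe`$(\theta)$**, for $\theta\in[-1,1]^n$ and a parameter $L$.
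>
> 1. Draw, independently and uniformly, $a\in[0,L]$, $\varphi\in[0,1]$, $\epsilon\in\{0,1\}^4$ and $\tau\in[-L,5L]$. Put $\omega=e^a/24$.
> 2. For each player $i$, set
> $$z_i=4L\,\psi_\epsilon(\omega\theta_i+\varphi),\qquad c_i=\tfrac1{12}(-1)^{\epsilon_0+\epsilon_2}\psi_\epsilon'(\omega\theta_i+\varphi),\qquad p_i=\frac1{1+e^{\tau-z_i}}.$$
> 3. Include each $i$ in $A$ independently with probability $p_i$. Query $A$ and observe $r$.
> 4. Return $\hat y=6Lr(\mathbf 1_A-p)$ and $\hat d=c\odot\hat y$.

The two outputs estimate the allocation and the transfer
$$Y(\theta)=\mathbb E[y(z)]\in\text{E-Core},\qquad D(\theta)=\mathbb E[c\odot y(z)].$$

**Lemma 1.** Both $\|\mathbb E\hat y-Y(\theta)\|_\infty$ and $\|\mathbb E\hat d-D(\theta)\|_\infty$ are at most $2e^{-L}$. After centring, $\hat y$ and $\hat d$ are $CL$-subgaussian. The latter also holds when $\theta$ is drawn at random before the probe.

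We measure the unfinished part $x$ of a transfer by $Z(x)=\sum_{i,j}e^{x_i-x_j}$. The gradient $\nabla\ln Z(x)$ is a difference of two probability vectors, so it lies in $[-1,1]^n$. It can be computed in $O(n)$ operations.

> **Algorithm 2: `Transfer-and-Average`.** For epochs $s=\frac12,\frac14,\frac18,\dots$:
>
> 1. Set $L=\lceil C_0\ln\frac n{s\delta}\rceil$, $\eta=sL^{-4}$, $\gamma=s^2L^{-7}$ and $m=\lceil 2L/\gamma\rceil$.
> 2. Perform $L^6$ independent *runs*. Run $k$ starts from $x_0=\Pi u$, with $u$ uniform in $\{\pm1\}^n$. For $t=0,\dots,m-1$, it calls `Probe` at $\theta_{k,t}=\nabla\ln Z(x_t)$, receives $\hat d_t$, and sets
> $$x_{t+1}=(1+\gamma)(x_t-\eta\Pi\hat d_t).$$
> 3. *Stopping condition:* every run has $\|x_m\|_\infty\le L$. If this fails, go to the next epoch.
> 4. Make $L^{22}/s^2$ new probes, each at an independently and uniformly chosen $\theta_{k,t}$ of this epoch. Let $\tilde y$ be the mean of their outputs $\hat y$. Return $x^\star=\frac{\mu(N)}n\mathbf 1+\Pi\tilde y$.

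The factor $1+\gamma$ keeps magnifying the residual. A run that stays bounded has therefore completed its transfer to very high precision, apart from sampling noise.

The constant $C_0$ is a large absolute constant, and the constants $C$ do not depend on it. We may thus assume that $L$ exceeds any given absolute constant, and that any fixed power of $nL/(s\delta)$ is at most $e^{L/4}$.

## 5 Main Results

We begin with a lower bound. It holds even for a learner who knows the shape of the core and only has to find its position.

**Theorem 2 (Lower bound).** Let $\mu$ be convex, with $\mu(\{i\})\ge1/(4n)$ for all $i$, $\mu(N)\le3/4$, and $0<\kappa_{\max}:=\max_S\kappa(S)\le1/100$. There is a family of games $S\mapsto\mu(S)+a(S)$, with $a$ zero-sum and with Bernoulli rewards, that has the following property. If an algorithm returns a core allocation within $T$ queries with probability at least $7/8$ on each of them, then
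$$T=\Omega(n^2/\kappa_{\max}^2).$$

**Remark (Convexity is needed).** Let $\mu(N)=1$, let $\mu(P)=3/4$ for a uniformly random hidden half $P$, and let all other rewards be zero. The core is full dimensional, and $\kappa\ge1/4$ on proper coalitions. No allocation pays $3/4$ to both a set and its complement. Hence $T$ queries succeed with probability at most $\frac12+T\binom n{n/2}^{-1}$.

### 5.1 On the Stopping Condition

Nothing in this subsection assumes $\lambda>0$. First, each small transfer is covered by the slack of its own allocation.

**Lemma 3.** For all $\theta$ and $S$, we have $|D(\theta)(S)|\le Y(\theta)(S)-\mu(S)$.

In a general convex body, room in a few random directions says little about other directions. Slack functions are submodular, and the next theorem shows that they contain much more structure.

**Theorem 4 (Sandwich theorem).** Let $h:2^N\to\mathbb R$ be submodular with $h(\varnothing)=h(N)=0$. Let $b\in\mathbb R^n$ satisfy $|b(S)|\le h(S)$ for all $S$. Then there is a graph $G$ with
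$$|b(S)|\ \le\ G(S)\ \le\ C(\ln n)^3\,h(S)\qquad\text{for all }S\subseteq N.$$

The graph is used only in the analysis. For graphs, a bound on each cut separately is enough to control noise on all cuts at once. Write $\|b\|_H=\max_{S\text{ proper}}|b(S)|/H(S)$.

**Lemma 5.** Let $H$ be a graph with $H(S)\ge\nu(S)$ for all $S$, and let $V$ be zero-sum and $\sigma$-subgaussian. Then $\mathbb E\|V\|_H\le C\sigma(\ln n)^{3/2}$. For $u>0$, with probability at least $1-e^{-u}$,
$$\|V\|_H\le C\sigma\ln n\,\sqrt{\ln n+u}.$$

Graphs that cover independent random transfers add up to such an $H$.

**Lemma 6.** Let $(V_k,G_k)$, $1\le k\le RJ$, be i.i.d. pairs. Suppose that $V_k$ is zero-sum and $\sigma$-subgaussian, that $G_k$ is a graph, and that for all $S$,
$$\mathbb E|V_k(S)|\ge\nu(S)/2,\qquad G_k(S)\ge|V_k(S)|.$$
If $R\ge C\sigma^2(\ln n)^3$, then with probability at least $1-e^{-J/2}$,
$$\frac2R\sum_{k=1}^{RJ}G_k(S)\ge\nu(S)-ne^{-J/2}\qquad\text{for all }S.$$

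These results justify the stopping condition.

**Theorem 7.** For every convex game and every epoch, the probability that this epoch returns a point outside E-Core is at most $2e^{-L/2}$.

### 5.2 Sample Complexity Analysis

It remains to show that the runs succeed once $s\le\lambda$. Define
$$W(\theta)=\int_{\mathbb R}\kappa(\{i:\theta_i>t\})\,dt.$$
This is the width of the core in direction $\theta$. Although `Probe` uses priorities of logarithmic range, its transfer achieves this width up to a logarithmic factor.

**Lemma 8.** For every $\theta\in[-1,1]^n$,
$$\langle D(\theta),\theta\rangle\ge\frac{W(\theta)}{300L}-e^{-L}.$$

The proof rests on an exact identity for four-player games, which telescopes over frequencies.

**Proposition 9.** If $s\le\lambda$, each run has $\|x_m\|_\infty\le L$ with probability at least $1-20n^2me^{-L}$.

**Theorem 10 (Main theorem).** For every convex game with $\lambda>0$, with probability at least $1-\delta$, `Transfer-and-Average` returns a point of E-Core after
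$$O\!\left(\frac1{\lambda^2}\log^{22}\frac n{\lambda\delta}\right)$$
queries. If $\lambda=0$, the probability that it ever returns a point outside E-Core is still at most $\delta$.

**Corollary 11 (Minimax rates).** At confidence $7/8$, the minimax sample complexities of the following classes of convex games are as shown. Here $\tilde\Theta$ hides powers of logarithms of $n$ and of the inverse parameter.

| Class | Range | Queries |
|---|---|---|
| Expansion at least $\lambda$ | $0<\lambda\le 1/(100n)$ | $\tilde\Theta(1/\lambda^2)$ |
| $\kappa(S)\ge w$ for all proper $S$ | $0<w\le1/100$ | $\tilde\Theta(n^2/w^2)$ |
| Core contains an $(n-1)$-dimensional ball of radius $\rho$ | $0<\rho\le1/(100n)$ | $\tilde\Theta(n/\rho^2)$ |

**Remark (Strictly convex games).** In the setting of [1], all second differences of $\mu$ are at least $\varsigma$. Summing them gives $\kappa(S)\ge\varsigma|S|(n-|S|)$, so $\lambda\ge n\varsigma/2$. Theorem 10 then gives $\tilde O(n^{-2}\varsigma^{-2})$ queries in place of $\tilde O(n^{15}\varsigma^{-4})$.

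## 6 Conclusion and Future Work

Full dimensionality is all that is needed to learn the expected core of a convex game, and the minimax cost is $\tilde\Theta(\lambda^{-2})$. Two questions remain. First, our logarithmic factor is large and has not been optimised, so a practical algorithm needs further work. Second, the rate is optimal over classes of games. Theorem 2 matches it at an individual game only when $\kappa_{\max}$ is of order $n\lambda$. Games made of well-connected groups with weak links between them may admit better instance-dependent bounds.

## Appendix A: Preliminaries and the Lower Bound

The Lovász extension of $\mu$ is
$$\hat\mu(z)=\int_{\mathbb R}\big(\mu(\{i:z_i>\tau\})-\mu(N)\mathbf 1[\tau<0]\big)\,d\tau.$$
It is Lipschitz. Where the coordinates of $z$ are distinct, its gradient is the marginal vector of their decreasing order [20]. Hence $g(z)=\mathbb E\hat\mu(z+\xi)$ is continuously differentiable, with $\nabla g=y$.

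### A.1 Proof of Lemma 1

Fix $\omega,\varphi,\epsilon$, and put $\Delta_i(\tau)=\mathbb E[\mu(A\cup i)-\mu(A\setminus i)\mid\tau]\in[-1,1]$. The variable $z_i+\xi_i$ has density $p_i(1-p_i)$ at $\tau$. Given this value, each $j\ne i$ precedes $i$ independently with probability $p_j$. Thus
$$y_i(z)=\int_{\mathbb R}p_i(1-p_i)\Delta_i(\tau)\,d\tau.$$
Also $\mathbb E[r(\mathbf 1[i\in A]-p_i)\mid\tau]=p_i(1-p_i)\Delta_i(\tau)$. So $\mathbb E\hat y_i$ is the same integral restricted to $[-L,5L]$. Since $z_i\in[0,4L]$, the omitted mass is at most $2e^{-L}$. Averaging and using $|c_i|\le1$ gives both bias bounds.

For any $v$, we have $|\langle v,\hat y\rangle|\le6L|\langle v,\mathbf 1_A-p\rangle|$. Conditionally on everything drawn before $A$, Hoeffding's inequality gives
$$\mathbb P\big(|\langle v,\mathbf 1_A-p\rangle|>u\big)\le2e^{-2u^2/\|v\|_2^2}.$$
This tail bound survives averaging. By the standard equivalence of subgaussian tail and moment generating function bounds, $\hat y-\mathbb E\hat y$ is $CL$-subgaussian. For $\hat d$, replace $v$ by $c\odot v$. ∎

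### A.2 Proof of Theorem 2

We use Assouad's method. Let $k=\lfloor n/2\rfloor\ge n/3$ and $\varepsilon=4\kappa_{\max}/k\le1/(8n)$. For $u\in\{\pm1\}^k$, put
$$a^u=\varepsilon\sum_{j=1}^ku_j(e_{2j-1}-e_{2j}),\qquad \mu_u(S)=\mu(S)+a^u(S).$$
These games are convex. Superadditivity gives $|S|/(8n)\le\mu_u(S)\le3/4$, so Bernoulli rewards are well defined.

The core of $\mu_u$ is the core of $\mu$ translated by $a^u$. Any two points $x,x'$ in the core of $\mu$ satisfy $\|x-x'\|_1=2\max_S(x-x')(S)\le2\kappa_{\max}$. If the cores of $\mu_u$ and $\mu_{u'}$ meet, then $u$ and $u'$ therefore differ in at most $2\kappa_{\max}/(4\varepsilon)=k/8$ places.

Stop the algorithm after $T$ queries. Let $\hat u$ index a core containing its output, and choose $\hat u$ arbitrarily if there is none. For uniform $u$, the expected number of errors in $\hat u$ is at most $k/8+k/8=k/4$.

Let $P_u$ be the law of the transcript, and let $u^j$ be $u$ with coordinate $j$ flipped. The expected number of errors is at least $\frac k2\big(1-\mathbb E_{u,j}\mathrm{TV}(P_u,P_{u^j})\big)$. So the average total variation distance is at least $1/2$. By Pinsker's and Jensen's inequalities, $\mathbb E_{u,j}\mathrm{KL}(P_u\|P_{u^j})\ge1/2$.

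The mean of a nonempty query $S$ changes for at most $|S|$ values of $j$, each time by $2\varepsilon$. Bernoulli laws satisfy $\mathrm{KL}(p\|q)\le(p-q)^2/(q(1-q))$, so each such $j$ contributes at most $128n\varepsilon^2/|S|$. The chain rule gives $\sum_j\mathrm{KL}(P_u\|P_{u^j})\le128n\varepsilon^2T$. Hence $T\ge1/(768\varepsilon^2)=\Omega(n^2/\kappa_{\max}^2)$. ∎

## Appendix B: On the Stopping Condition

### B.1 Proof of Lemma 3

Define $g^S$ and $y^S=\nabla g^S$ as in Appendix A, for the subgame on $S$. For $i\in S$, supermodularity gives $y_i(z)\ge y_i^S(z)$. Also $\sum_{i\in S}y_i^S(z)=\mu(S)$. Since $|c_i|\le1$,
$$\Big|\sum_{i\in S}c_i\big(y_i(z)-y^S_i(z)\big)\Big|\le y(z)(S)-\mu(S).$$
For fixed $\omega$ and $\epsilon$, and almost every $\varphi$,
$$\sum_{i\in S}c_iy_i^S(z)=\frac{(-1)^{\epsilon_0+\epsilon_2}}{48L}\,\frac{d}{d\varphi}g^S(z).$$
This is the derivative of a Lipschitz periodic function of $\varphi$, so its mean is zero. Taking expectations proves the lemma. In particular, $D(\theta)$ is zero-sum. ∎

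### B.2 Proof of Theorem 4

Let $\mathcal B=\{x:x(N)=0,\ x(S)\le h(S)\text{ for all }S\}$. It contains $b$ and $-b$. As a submodular base polytope, it has every edge parallel to some $e_i-e_j$ [20]. Its support function $\hat h(\theta)=\max_{x\in\mathcal B}\langle\theta,x\rangle$ is nonnegative and sublinear, and $\hat h(\mathbf 1_S)\le h(S)$.

**First step: moving to a face.** Let $F$ be a face of $\mathcal B$, let $x\in F$, and let $\theta\in\mathbb Z^n$. We claim that some maximiser $x'$ of $\langle\theta,\cdot\rangle$ on $F$ satisfies
$$\|x'-x\|_1\le2\langle\theta,x'-x\rangle.\tag{1}$$
If $x$ is a vertex, follow improving edges of $F$ to a maximiser. A step $t(e_i-e_j)$ has length $2t$ and gains $t(\theta_i-\theta_j)\ge t$, which proves (1). For general $x$, take convex combinations.

**Second step: a bound on cells.** Let $\theta^1,\dots,\theta^q\in\mathbb Z^n$ and $\Delta=\sum_a\hat h(\theta^a)$. Put $i$ and $j$ in the same *cell* if $\theta^a_i=\theta^a_j$ for all $a$. We claim that every $v$ that is constant on cells satisfies
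$$|\langle v,b\rangle|\le(2q+4)\,\Delta\,\|v\|_\infty.\tag{2}$$

Let $F_0$ be the face of $\mathcal B$ maximising $\Theta=\sum_a\theta^a$. We have $|\langle\Theta,b\rangle|\le\hat h(\Theta)\le\Delta$. By (1), both $b$ and $-b$ are within $\ell_1$-distance $4\Delta$ of $F_0$. For $x\in F_0$ we have $\langle\Theta,x\rangle\ge0$, and therefore
$$-\sum_{a'\ne a}\hat h(\theta^{a'})\le\langle\theta^a,x\rangle\le\hat h(\theta^a).$$
So each $\langle\theta^a,\cdot\rangle$ varies by at most $\Delta$ on $F_0$.

For $a=1,\dots,q$, let $F_a$ be the face of $F_{a-1}$ maximising $\theta^a$. By (1), each point of $F_{a-1}$ is within $2\Delta$ of $F_a$. Thus $b$ and $-b$ are both within $(2q+4)\Delta$ of $F_q$. All the functions $\langle\theta^a,\cdot\rangle$ are constant on $F_q$, so each edge direction $e_i-e_j$ of $F_q$ has $i$ and $j$ in one cell. Hence $\langle v,\cdot\rangle$ is constant on $F_q$. Comparing $\langle v,b\rangle$ and $\langle v,-b\rangle$ with this constant gives (2).

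**Third step: duality.** Put $\Lambda=C(\ln n)^3$. It suffices to find $f_{ij}\ge0$ with
$$\sum_{i,j}f_{ij}(e_i-e_j)=b,\qquad \sum_{i,j}f_{ij}|\mathbf 1_S(i)-\mathbf 1_S(j)|\le\Lambda h(S)\quad\text{for all }S,$$
because the weights $f_{ij}+f_{ji}$ then define $G$. By Farkas' lemma, such an $f$ exists if the following holds. Whenever $\alpha_S\ge0$ and
$$|v_i-v_j|\le d(i,j):=\sum_S\alpha_S|\mathbf 1_S(i)-\mathbf 1_S(j)|\quad\text{for all }i,j,$$
we have
$$\langle v,b\rangle\le\Lambda\sum_S\alpha_Sh(S).\tag{3}$$
By Carathéodory's theorem for cones, we may assume that at most $n^2$ of the $\alpha_S$ are nonzero, keeping $d$ and the right side unchanged.

**Fourth step: summing over scales.** We prove (3) with random partitions at all scales, as in standard bounds for transportation cost [21]. For $r\in\{2^\ell:\ell\in\mathbb Z\}$, put
$$\alpha^r_S=\min\{\alpha_S,r\}\,\mathbf 1[\alpha_S\ge r/n^2],\qquad h_r=\sum_S\alpha_S^rh(S).$$
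Then $\sum_r\alpha^r_S\le(3+2\log_2n)\alpha_S$. If $d(i,j)\ge2r$, the sets separating $i$ from $j$ have total $\alpha^r$-weight at least $r$. Indeed, discarding small weights loses at most $r$, and any truncated weight equals $r$ by itself.

Let $\theta=\sum_SX_S\mathbf 1_S$, where the $X_S$ are independent Poisson variables with means $\alpha_S^r/r$. Then $\mathbb E\hat h(\theta)\le h_r/r$. If $d(i,j)\ge2r$, then $\theta_i-\theta_j$ is a difference of independent Poisson variables, one of which has mean at least $1/2$. Every atom of such a variable is at most $e^{-1/2}$. So $\mathbb P(\theta_i=\theta_j)\le e^{-1/2}$.

Take $q=\lceil4\ln(2n)\rceil$ independent copies. With probability at least $7/8$, all their cells have $d$-diameter below $2r$. With probability at least $1/2$, $\sum_a\hat h(\theta^a)\le2qh_r/r$. For each $r$, fix an outcome with both properties.

On each cell, let $v^r$ take the value of $v$ at the smallest member of the cell. Then $\|v^r-v\|_\infty\le2r$. For large $r$ we have $\alpha^r=0$, so $v^r$ is constant and $\langle v^r,b\rangle=0$. The difference $v^r-v^{2r}$ has sup norm at most $6r$, and it is constant on the cells of the $2q$ vectors chosen at scales $r$ and $2r$. By (2),
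$$\langle v,b\rangle=\sum_r\langle v^r-v^{2r},b\rangle\le\sum_r6(4q+4)(2qh_r+qh_{2r})\le C(\ln n)^3\sum_S\alpha_Sh(S).$$
This is (3). ∎

### B.3 Proof of Lemma 5

We use the following form of Räcke's theorem [17].

**Fact.** For every connected weighted graph $H$ on $n$ vertices, there is a family $\mathcal F$ of at most $n^C$ proper subsets such that every zero-sum $b$ satisfies
$$\|b\|_H\le C\ln n\cdot\max_{S\in\mathcal F}\frac{|b(S)|}{H(S)}.$$

Räcke constructs a convex combination of decomposition trees such that any demand feasible in all the trees is routable in $H$ with congestion $O(\log n)$. By Carathéodory's theorem, $n^2$ trees suffice. The family $\mathcal F$ consists of the cuts given by their edges.

Now $V(S)/H(S)=\langle\Pi\mathbf 1_S,V\rangle/H(S)$ is a $\sigma$-subgaussian scalar, because $H(S)\ge\nu(S)$. A union bound over $\mathcal F$ gives the tail estimate. Integrating it gives the expectation. ∎

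### B.4 Proof of Lemma 6

Let $H_0$ be a star with unit weights, so that $\nu(S)\le H_0(S)\le n$. Split the pairs into batches $B_1,\dots,B_J$ of size $R$. Define recursively
$$\zeta_j=\max_{S\text{ proper}}\frac{\big(\nu(S)-\frac2R\sum_{k\in B_j}|V_k(S)|\big)_+}{H_{j-1}(S)},\qquad H_j=\frac2R\sum_{k\in B_j}G_k+\zeta_jH_{j-1}.$$
By induction, $H_j\ge\nu$ and $0\le\zeta_j\le1$.

Condition on the earlier batches, which fixes $H_{j-1}$. We use $\nu(S)\le2\mathbb E|V_k(S)|$ and then the symmetrisation and contraction inequalities [22], as in the small-ball method [23]. With independent uniform signs $\varepsilon_k$, this gives
$$\mathbb E\zeta_j\le\frac8R\,\mathbb E\Big\|\sum_{k\in B_j}\varepsilon_kV_k\Big\|_{H_{j-1}}.$$
The sum is $\sigma\sqrt R$-subgaussian. By Lemma 5, the right side is at most $C\sigma(\ln n)^{3/2}/\sqrt R\le1/e$.

Therefore $\mathbb E\prod_j\zeta_j\le e^{-J}$. By Markov's inequality, $\prod_j\zeta_j\le e^{-J/2}$ with probability at least $1-e^{-J/2}$. Unrolling the recursion gives
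$$\nu(S)\le H_J(S)\le\frac2R\sum_kG_k(S)+n\prod_j\zeta_j.\qquad∎$$

### B.5 Proof of Theorem 7

**First step: one run.** Consider run $k$. Let $a_t=(1+\gamma)^{-t}$, and let $\mathbb E_t$ denote expectation given the history before probe $t$. The update rule gives
$$x_0=a_mx_m+\eta\sum_{t<m}a_t\Pi\hat d_t.$$
Our parameters satisfy $a_m\le e^{-L}$ and $\eta m\le3L^4/s$. Define
$$b_k=\eta\sum_ta_tD(\theta_{k,t}),\qquad M_k=\eta\sum_ta_t\Pi(\hat d_t-\mathbb E_t\hat d_t),\qquad V_k=x_0-M_k.$$

Given $x_0$, the vector $M_k$ is a sum of martingale differences. By Lemma 1 it is subgaussian, with squared parameter at most $C\eta^2L^2\sum_ta_t^2\le C\eta^2L^2/\gamma=CL$. So $V_k$ is $C\sqrt L$-subgaussian. Jensen's and Khintchine's inequalities give
$$\mathbb E|V_k(S)|\ge\mathbb E|x_0(S)|\ge\nu(S)/2.$$
These two statements do not condition on the success of the run. If the run does end with $\|x_m\|_\infty\le L$, then the bias bound of Lemma 1 gives
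$$\|V_k-b_k\|_1\le nLe^{-L}+4n\eta me^{-L}\le e^{-L/2}.\tag{4}$$

Let $h_k$ be the slack function of the core allocation $\frac1m\sum_tY(\theta_{k,t})$. It is submodular and vanishes at $\varnothing$ and $N$. By Lemma 3, $|b_k(S)|\le\eta m\,h_k(S)$. Theorem 4 gives a graph $G_k$ with
$$|b_k(S)|\le G_k(S)\le CL^7s^{-1}h_k(S).$$
We take the lexicographically smallest such weight vector, so that $G_k$ is a measurable function of run $k$ alone.

**Second step: all runs.** With $H_0$ the unit star, put $G_k'=G_k+\|V_k-b_k\|_1H_0$. The pairs $(V_k,G'_k)$ are i.i.d., and $G'_k(S)\ge|V_k(S)|$ always holds. So Lemma 6 applies with $R=L^5$ and $J=L$. Its conclusion fails with probability at most $e^{-L/2}$.

Suppose that this conclusion and the stopping condition both hold. Let $\bar y$ be the mean of all the $Y(\theta_{k,t})$, and let $h$ be its slack function, which is the mean of the $h_k$. Put $H=\frac4R\sum_kG_k$. By (4), $H(S)\ge2\nu(S)-6Lne^{-L/2}$. Proper coalitions have $\nu(S)\ge1/\sqrt2$, so
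$$\nu(S)\le H(S)\le CL^8s^{-1}h(S)\qquad\text{for all }S.\tag{5}$$

**Third step: the output.** Condition on runs for which (5) holds. The final probes are fresh. By Lemma 1, $x^\star=\bar y+V+\beta$, where $\|\beta\|_1\le4ne^{-L}$ and $V$ is zero-sum and $CsL^{-10}$-subgaussian. By Lemma 5 and (5), with probability at least $1-e^{-L}$, every proper $S$ satisfies
$$|V(S)|\le CsL^{-17/2}H(S)\le CL^{-1/2}h(S)\le h(S)/2.$$
Also $|\beta(S)|\le h(S)/2$, since (5) gives $h(S)\ge s/(CL^8)$. Hence $x^\star(S)\ge\mu(S)$ for every proper $S$. By construction $x^\star(N)=\mu(N)$. The total failure probability is at most $e^{-L/2}+e^{-L}$. ∎

## Appendix C: Sample Complexity Analysis

### C.1 Proof of Lemma 8

The frequency has density $1/(L\omega)$ on $[\omega_0,\omega_1]$, where $\omega_0=1/24$ and $\omega_1=e^L/24$. For disjoint sets $P,Q,B$, write
$$I(P,Q\mid B)=\mu(B\cup P\cup Q)+\mu(B)-\mu(B\cup P)-\mu(B\cup Q)\ge0.$$
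This is symmetric in $P$ and $Q$, and it satisfies the chain rule
$$I(P\cup P',Q\mid B)=I(P,Q\mid B)+I(P',Q\mid B\cup P).$$

**First step: an identity between frequencies.** For $j=0,1,2,3$, let $N_j$ be the set of players with $\omega\theta_i+\varphi\in[j/4,(j+1)/4)$ modulo $1$. Write $N_{01}=N_0\cup N_1$, and so on. Put
$$J_{02}=\sum_{B\in\{\varnothing,N_1,N_3,N_{13}\}}I(N_0,N_2\mid B),\qquad J_{13}=\sum_{B\in\{\varnothing,N_0,N_2,N_{02}\}}I(N_1,N_3\mid B).$$
Then
$$\kappa(N_{01})+\kappa(N_{12})-\kappa(N_{02})=\tfrac12(J_{02}+J_{13}),$$
because both sides expand to
$$\mu(N)+\mu(N_{02})+\mu(N_{13})-\mu(N_{01})-\mu(N_{12})-\mu(N_{23})-\mu(N_{03}).$$

Let $\bar\kappa(\omega)=\mathbb E_\varphi\kappa(N_{01})\in[0,1]$. Shifting $\varphi$ by $1/4$ rotates the four classes. Also, $N_{02}$ is the set $N_{01}$ for frequency $2\omega$ and phase $2\varphi$. Averaging the identity therefore gives
$$\mathbb E_\varphi J_{02}=2\bar\kappa(\omega)-\bar\kappa(2\omega).\tag{6}$$

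If $\omega\le2\omega_0$, the points $\omega\theta_i+\varphi$ lie in an interval of length at most $1/6$. Then $N_{01}$ is proper only when one of the two endpoints of the half circle falls in this interval. In that case it is, for almost every $\varphi$, a level set $\{\theta>t\}$ or its complement. As $\varphi$ runs over a period, each endpoint sweeps all levels $t$ once, with $|d\varphi|=\omega\,|dt|$. Hence
$$\bar\kappa(\omega)=2\omega W(\theta)\qquad\text{for }\omega\le2\omega_0.\tag{7}$$

**Second step: smoothing.** With $\psi_\epsilon$ applied coordinatewise, define
$$U(\omega)=\sum_{\epsilon\in\{0,1\}^4}(-1)^{\epsilon_0+\epsilon_2}\,\mathbb E_\varphi\,g\big(4L\psi_\epsilon(\omega\theta+\varphi\mathbf 1)\big).$$
We claim that
$$U(\omega_0)=0,\qquad U(\omega)\ge L\,\mathbb E_\varphi J_{02}\ge0\quad\text{for all }\omega.\tag{8}$$

The bit $\epsilon_0$ affects $\psi_\epsilon$ only on the arc $(-\frac1{12},\frac4{12})$. The bit $\epsilon_2$ affects it only on $(\frac5{12},\frac{10}{12})$. At frequency $\omega_0$, all players lie in an interval of length $1/12$, which cannot meet both arcs. So for each $\varphi$ one of these two bits has no effect, and the signed sum vanishes. This gives $U(\omega_0)=0$.

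For the inequality, fix $\omega,\varphi,\xi,\epsilon_1,\epsilon_3$ and a threshold $\tau$. For $(\epsilon_0,\epsilon_2)=(a,b)$, let
$$A_{ab}=\{i:4L\psi_\epsilon(\omega\theta_i+\varphi)+\xi_i>\tau\}.$$
Raising a bit only raises priorities, and the two arcs are disjoint. Hence $P=A_{10}\setminus A_{00}$ and $Q=A_{01}\setminus A_{00}$ are disjoint, and $A_{11}=A_{00}\cup P\cup Q$. The signed sum of the four Lovász integrands at $\tau$ is therefore $I(P,Q\mid A_{00})\ge0$.

Now suppose that $\|\xi\|_\infty\le L$ and $L<\tau<3L$. Let $B$ be the union of those $N_j$, $j\in\{1,3\}$, with $\epsilon_j=1$. The definition of $\psi_\epsilon$ gives
$$A_{00}\subseteq B\subseteq A_{11},\qquad N_0\subseteq P,\qquad N_2\subseteq Q.$$
Split $P$ into $B\cap P$, $N_0$ and the remainder, in this order. Split $Q$ likewise into $B\cap Q$, $N_2$ and the remainder. The chain rule writes $I(P,Q\mid A_{00})$ as a sum of nine nonnegative terms, one of which is $I(N_0,N_2\mid B)$.

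These thresholds fill an interval of length $2L$, and $\mathbb P(\|\xi\|_\infty\le L)\ge1-2ne^{-L}\ge1/2$. Integrating over $\tau$, averaging over $\xi$ and $\varphi$, and summing over $\epsilon_1,\epsilon_3$ proves (8).

**Third step: telescoping.** The function $U$ is Lipschitz. Since $\nabla g=y$, for almost every $\omega$,
$$U'(\omega)=768L\,\mathbb E[\langle c\odot y(z),\theta\rangle\mid\omega].$$
Integrating by parts and using (8) and (6),
$$768L\,\langle D(\theta),\theta\rangle=\frac1L\int_{\omega_0}^{\omega_1}\frac{U'(\omega)}\omega\,d\omega\ \ge\ \frac1L\int_{\omega_0}^{\omega_1}\frac{U(\omega)}{\omega^2}\,d\omega\ \ge\int_{\omega_0}^{\omega_1}\frac{2\bar\kappa(\omega)-\bar\kappa(2\omega)}{\omega^2}\,d\omega.$$
After a change of variables, the last integral equals
$$2\int_{\omega_0}^{2\omega_0}\frac{\bar\kappa(\omega)}{\omega^2}\,d\omega-2\int_{\omega_1}^{2\omega_1}\frac{\bar\kappa(\omega)}{\omega^2}\,d\omega.$$
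By (7) and $\bar\kappa\le1$, this is at least $4\ln2\cdot W(\theta)-24e^{-L}$. Since $768/(4\ln2)<300$, the lemma follows. ∎

### C.2 Proof of Proposition 9

Write $Z_t=Z(x_t)$ and $\theta=\nabla\ln Z(x_t)=\pi^+-\pi^-$, where $\pi^\pm_i\propto e^{\pm(x_t)_i}$ are probability vectors. Since $\min\{\pi_i^+,\pi_i^-\}\le\sqrt{\pi_i^+\pi_i^-}=Z_t^{-1/2}$, we have $\|\theta\|_1\ge2(1-n/\sqrt{Z_t})$. Thus $\|\theta\|_1\ge1$ whenever $Z_t\ge4n^2$.

By the definition of $\lambda$,
$$W(\theta)\ge\lambda\int_{\mathbb R}\min\big\{|\{\theta>u\}|,\,|\{\theta\le u\}|\big\}\,du=\lambda\min_{a\in\mathbb R}\|\theta-a\mathbf 1\|_1\ge\frac\lambda2\|\theta\|_1.$$
The last step uses $n|a|\le\|\theta-a\mathbf 1\|_1$, which holds because $\theta$ is zero-sum. When $Z_t\ge4n^2$, Lemmas 1 and 8 now give
$$\mathbb E_t\langle\theta,\hat d_t\rangle\ge\frac\lambda{600L}-5e^{-L}\ge\frac s{1000L}.$$

Let $x'=x_t-\eta\Pi\hat d_t$. As $\|\hat d_t\|_\infty\le6L$, each exponent in $Z$ changes by at most $12\eta L\le1$. So $Z(x')\le eZ_t$. Using $e^a\le1+a+a^2$ for $|a|\le1$, we also get
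$$Z(x')\le Z_t\big(1-\eta\langle\theta,\hat d_t\rangle+144\eta^2L^2\big).$$
As long as $Z_t\le e^L$, we have $Z_{t+1}\le Z(x')^{1+\gamma}\le e^{2\gamma L}Z(x')$. For $4n^2\le Z_t\le e^L$, it follows that
$$\mathbb E_tZ_{t+1}\le Z_t\exp\Big(\frac{146s^2}{L^6}-\frac{s^2}{1000L^5}\Big)\le Z_t.$$
For $Z_t<4n^2$, the same bounds give $Z_{t+1}\le12n^2$.

Stop the process when $Z_t$ first exceeds $e^L$. Since $Z_0\le8n^2$, the stopped process has expectation at most $20n^2m$ at time $m$. By Markov's inequality, it exceeds $e^L$ with probability at most $20n^2me^{-L}$. Otherwise $Z_m\le e^L$, and since $x_m$ is zero-sum, $\|x_m\|_\infty\le L$. ∎

### C.3 Proof of Theorem 10

By Theorem 7, epoch $s$ returns a point outside the core with probability at most $2e^{-L/2}\le s\delta/2$. These probabilities sum to at most $\delta/2$, whatever the value of $\lambda$.

Suppose $\lambda>0$. The first epoch with $s\le\lambda$ has $s\ge\lambda/2$. By Proposition 9, its stopping condition fails with probability at most $20n^2mL^6e^{-L}\le\delta/2$. Epoch $s$ uses at most $L^6m+L^{22}/s^2=O(L^{22}/s^2)$ queries. Summing over the epochs up to this one gives the bound. ∎

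### C.4 Proof of Corollary 11

**Upper bounds.** We apply Theorem 10. If $\kappa\ge w$ on proper coalitions, then $\lambda\ge2w/n$. If the core contains a ball of radius $\rho$, then
$$\kappa(S)\ge2\rho\,\nu(S)\ge\frac{2\rho}{\sqrt n}\min\{|S|,n-|S|\},$$
so $\lambda\ge2\rho/\sqrt n$.

**Lower bounds.** Adding an additive function changes neither $\kappa$ nor the shape of the core. So it suffices to apply Theorem 2 to one game in each class.

The convex game $\mu(S)=|S|/(2n)+w\,\mathbf 1[S=N]$ has $\kappa=w$ on all proper coalitions. It gives the bound $\Omega(n^2/w^2)$ for the second class. With $w=\lambda\lfloor n/2\rfloor$, it gives $\Omega(\lambda^{-2})$ for the first.

For the third class, take $\mu(S)=|S|/(2n)-\rho\,\nu(S)$. This game is convex because $\nu$ is a concave function of $|S|$. Its core contains the ball of radius $\rho$ around $\mathbf 1/(2n)$. It satisfies the hypotheses of Theorem 2 with $\kappa_{\max}\le\rho\sqrt n$, which gives $\Omega(n/\rho^2)$. ∎
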